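# Sharp boundaries of thermal entanglement in pyrochlore magnets: From one tetrahedron to the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical upper bounds on concurrence can show that a thermal state is separable, but they cannot show where separability ends. We locate this boundary analytically for the four-parameter spin-1/2 exchange model of pyrochlore magnets, near both of its classical limits. On a tetrahedron near the spin-ice point, one closed-form inequality is necessary and sufficient for full separability when $\mathcal J_2=0$. It is asymptotically exact for all four couplings, and it bounds the concurrence from both sides. Near the all-in–all-out limit the boundary follows from two other inequalities, which reveal an extended region of entangled states whose negativities all vanish. We then treat the full lattice. For transverse exchange of relative strength $\epsilon$ in a generic direction, the highest entangled temperature is asymptotically $5|\mathcal J_1|/[6\ln(1/\epsilon)]$ for spin ice and $\mathcal J_1/\ln(1/\epsilon)$ for the all-in–all-out magnet, uniformly in the number of spins.

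*Keywords:* multipartite concurrence, full separability, bound entanglement, quantum spin ice

## I. Introduction

The thermal state of a spin system with short-range interactions becomes a mixture of product states at a finite temperature [1]. Locating that temperature requires an entanglement test on the cold side and a separable decomposition on the warm side. Tests alone are not enough. Negativity dies suddenly on heating [2], but a thermal state can remain entangled after every negativity has vanished [3].

General decompositions have recently become available. Bakshi, Liu, Moitra and Tang proved separability above a size-independent temperature [1]. Putterman, Zlokapa and Cotler found the optimal scale of that temperature [4], and Kiani found its optimal worst-case constant [5]. These thresholds are set by the *largest* coupling, so they do not reach temperatures below a dominant Ising exchange. Logarithmic extensions are known for mixtures of stabilizer states, which may be entangled [4], and for separability when the dominant term is an on-site field [6].

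Pyrochlore magnets are a natural setting for this low-temperature problem. Their spins occupy the vertices of corner-sharing tetrahedra. In local axes, the general nearest-neighbour Hamiltonian [7] is

$$
H=\sum_{\langle ij\rangle}\Big\{\pm K\sigma_i\sigma_j+\big[-uS_i^+S_j^-+v\Lambda_{ij}^*S_i^+S_j^++w\Lambda_{ij}(S_i^zS_j^++S_j^zS_i^+)+\text{h.c.}\big]\Big\}.\tag{1}
$$

Here $\sigma_i=2S_i^z$. The phases are $\Lambda_{12}=\Lambda_{34}=1$, $\Lambda_{13}=\Lambda_{24}=\omega$ and $\Lambda_{14}=\Lambda_{23}=\omega^2$, with $\omega=e^{2\pi i/3}$. In terms of the exchange constants of Refs. [7,8],

$$
K=|\mathcal J_1|/12,\qquad w=-\sqrt2\,\mathcal J_2/3,\qquad v=\mathcal J_3/3,\qquad u=\mathcal J_4/6 .
$$

The upper sign in Eq. (1) applies to spin ice ($\mathcal J_1<0$), and the lower sign to the all-in–all-out magnet ($\mathcal J_1>0$).

Pourkhodabakshi, Dominie, Gajera and Curnoe [8] studied this model on one tetrahedron. Following Ref. [9], they optimized numerically over 67 symmetric separable densities to obtain an upper bound $C_s$ on the concurrence. A positive $C_s$ does not imply entanglement, and zero negativity does not imply separability. The true boundary was therefore left open, as was the extension to coupled tetrahedra.

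Here we obtain matching tests and decompositions near both classical limits, for the tetrahedron (Theorems 1 and 2) and for the lattice (Theorem 3). To summarize them, write $(\mathcal J_2,\mathcal J_3,\mathcal J_4)=\epsilon|\mathcal J_1|(j_2,j_3,j_4)$. Let $T_*$ be the supremum of the temperatures at which the state is entangled. Then $T_*\ln(1/\epsilon)/|\mathcal J_1|$ has the following limits as $\epsilon\to0$.

| | Tetrahedron | Lattice |
|---|---|---|
| All-in–all-out, $j_3\neq0$ | $1/2$ | $1$ |
| Spin ice, $(j_3,j_4)\ne(0,0)$ | $1/3$ | $5/6$ |

All results are derived analytically.

## II. Quantifying entanglement

As in Ref. [8], we use the multipartite concurrence [10],

$$
C(\psi)=2^{1-N/2}\Big(2^N-2-\sum_I\operatorname{Tr}\rho_I^2\Big)^{1/2},
$$

where $I$ runs over the nonempty proper subsets of the $N$ spins. Its convex roof $C(\rho)$ vanishes exactly on fully separable states. We call an operator *separable* if it is a nonnegative combination of projectors onto $N$-fold product vectors. We work with $R=e^{-\beta H}=Z\rho$, where $\beta=1/T$.

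Let $\mathbf x$ and $\mathbf y$ be Ising configurations that differ on a set $\mathcal D$ of sites. Denote by $[\mathbf x,\mathbf y]$ the configurations that agree with both outside $\mathcal D$. For $\mathbf z\in[\mathbf x,\mathbf y]$, let $\bar{\mathbf z}$ be $\mathbf z$ reversed on $\mathcal D$. A partial transposition moves $R_{\mathbf{yx}}$ to position $(\mathbf z,\bar{\mathbf z})$. The corresponding negativity is therefore nonzero unless [11,12]

$$
|R_{\mathbf{yx}}|^2\le R_{\mathbf{zz}}R_{\bar{\mathbf z}\bar{\mathbf z}}.\tag{2}
$$

In the other direction we use the familiar device of phase averaging (see Refs. [13,14] for related constructions).

**Lemma 1.** *For $\mathbf x\ne\mathbf y$, any complex $c$ and any $r_i>0$, the following operator is separable:*

$$
c|\mathbf y\rangle\langle\mathbf x|+c^*|\mathbf x\rangle\langle\mathbf y|+|c|\sum_{\mathbf z\in[\mathbf x,\mathbf y]}\Big(\prod_{i\in\mathcal D}r_i^{z_i}\Big)|\mathbf z\rangle\langle\mathbf z| .
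$$

*Proof.* Take the product vector with factors $r_i^{x_i/2}|x_i\rangle+e^{i\phi_i}r_i^{y_i/2}|y_i\rangle$ on $\mathcal D$ and $|x_i\rangle$ elsewhere. Average its projector over phases with $\sum_i\phi_i=\arg c$. Only the diagonal and the $(\mathbf x,\mathbf y)$ elements survive. ∎

We say that $c$ is *removed* at the *cost* of this diagonal term. An operator is separable if its diagonal covers the cost of removing all its off-diagonal elements.

We also use the Dyson expansion about the Ising term, as in Ref. [15]. An *event* is one of two operations:

- flipping one spin, with amplitude of modulus at most $2|w|$;
- flipping both ends of a bond, with amplitude of modulus $|u|$ if they are antiparallel and $|v|$ if they are parallel.

A *history* leads from $\mathbf x$ to $\mathbf y$ through events at times $0<\tau_1<\dots<\tau_n<\beta$. Writing $E(\tau)$ for its Ising energy at time $\tau$,

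$$
R=\sum_{\rm histories}\int d^n\tau\ \prod_{\rm events}(-\text{amplitude})\ e^{-\int_0^\beta E(\tau)d\tau}\,|\mathbf y\rangle\langle\mathbf x| .\tag{3}
$$

## III. Symmetry-guided separability criteria

On a tetrahedron we label configurations by their sets of up spins. Up to a constant, the Ising energy is $\pm2KM^2$, where $M$ is the total $S^z$. The Hamiltonian splits into symmetry blocks [16]:

$$
H_{A_1}=-4u,\qquad H_{T_2}=\pm2K+u-2v,
$$

$$
H_E=\begin{pmatrix}2u&\sqrt6w&\sqrt6v\\ \sqrt6w&\pm2K-3u&0\\ \sqrt6v&0&\pm8K\end{pmatrix},\qquad
H_{T_1}=\begin{pmatrix}0&2w\\2w&\pm2K+u+2v\end{pmatrix}.\tag{4}
$$

The $A_1$ state is $\sum|ij\rangle/\sqrt6$. One copy of $H_E$ acts on $\sum\Lambda_{ij}|ij\rangle/\sqrt6$, $\sum|i\rangle/2$ and $|1234\rangle$. The first basis state of one copy of $H_{T_1}$ is $(|12\rangle-|34\rangle)/\sqrt2$.

An invariant operator has eleven real parameters [8]. For distinct $i,j,k,l$ we take them to be

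$$
\begin{aligned}
&\langle\emptyset|R|\emptyset\rangle=d_2, &&\langle i|R|i\rangle=d_1, &&\langle ij|R|ij\rangle=d_0,\\
&\langle i|R|j\rangle=c_1, &&\langle ik|R|jk\rangle=c_0, &&\langle ij|R|kl\rangle=f,\\
&\langle ij|R|\emptyset\rangle=g\Lambda_{ij}^*, &&\langle ijk|R|k\rangle=h\Lambda_{ij}^*, &&\langle ij|R|i\rangle=a\Lambda_{ij},\\
&\langle ij|R|k\rangle=b\Lambda_{ij}, &&\langle ijk|R|\emptyset\rangle=b'.
\end{aligned}
$$

The other nonzero elements follow from Hermiticity and time reversal, $\langle J^c|R|I^c\rangle=(-1)^{|I|+|J|}\langle I|R|J\rangle$. The restriction of $R$ to the six ice configurations has eigenvalues

$$
r_A=d_0+4c_0+f,\qquad r_T=d_0-f,\qquad r_E=d_0-2c_0+f,
$$

with multiplicities 1, 3 and 2. Thus $6f=r_A-3r_T+2r_E$ and $6c_0=r_A-r_E$.

We label a product vector by $t=(t_1,\dots,t_4)$ when its amplitudes are $\psi_I=\prod_{i\in I}t_i$. Multiples of these are dense among product vectors.

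**Proposition 1 (necessary conditions).** *For all couplings and temperatures,*

$$
ZC(\rho)\ge\sqrt6\,(f-d_2).\tag{5}
$$

*If $R$ is separable, then also*

$$
2|g|\le d_1-c_1,\tag{6}
$$

$$
r_E\le3r_T+2\sqrt{r_Ar_E}.\tag{7}
$$

*Proof.* For Eq. (5) we use the two-copy form $C(\psi)=2\|(1-P)\,\psi\otimes\psi\|$, where $P$ symmetrizes the two copies of each spin [17]. On the span of the vectors $|I\rangle|I^c\rangle$, $P$ projects onto their sum. Hence $C^2\ge4\sum_I|\pi_I-\bar\pi|^2$, where $\pi_I=\psi_I\psi_{I^c}$ and $\bar\pi$ is the mean of the $\pi_I$.

Set $k_I=1$ on ice configurations, $k_I=-3$ on $\emptyset$ and $1234$, and $k_I=0$ otherwise. Since $\sum k_I=0$ and $\sum k_I^2=24$, the Cauchy–Schwarz inequality gives

$$
\sqrt6\,C(\psi)\ge\sum_Ik_I|\pi_I|\ge\sum_{|I|=2}\psi_I\psi_{I^c}^*-3|\psi_\emptyset|^2-3|\psi_{1234}|^2 .
$$

The right side sums to $6(f-d_2)$ over any decomposition of $R$.

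For Eq. (6), consider the matrix $(\Lambda_{ij})$ with zero diagonal. It annihilates $(1,1,1,1)$. Its other eigenvectors are $(1,1,-1,-1)$ and permutations, with eigenvalues of modulus 2. Therefore

$$
\Big|\sum_{i<j}\Lambda_{ij}t_it_j\Big|\le\sum_i|t_i|^2-\tfrac14\Big|\sum_it_i\Big|^2 .
$$

Summing over a separable decomposition gives $6|g|\le3(d_1-c_1)$.

For Eq. (7), label the three pairings $ij|kl$ by $n=1,2,3$, and put $s_n^\pm=(\psi_{ij}\pm\psi_{kl})/\sqrt2$. For a product vector, $(s_n^+)^2-(s_n^-)^2=2t_1t_2t_3t_4$ does not depend on $n$. Write $s_n^+=\bar s+e_n$ with $\sum e_n=0$. The weights of the three ice multiplets are

$$
p_A=3|\bar s|^2,\qquad p_E=\sum|e_n|^2,\qquad p_T=\sum|s_n^-|^2 .
$$

Since $e_n$ is a combination of $\omega^{n}$ and $\omega^{-n}$, we have $3|e_n|^2=p_E[1+\varrho\cos(\chi+4\pi n/3)]$ for some $\chi$ and $0\le\varrho\le1$. One of the three cosines has modulus at most $1/2$. After relabelling,

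$$
3|e_3|^2=p_E(1+y),\qquad |e_1-e_2|^2=2p_E-3|e_3|^2=p_E(1-y),\qquad |y|\le\tfrac12 .
$$

It follows that

$$
p_T\ge|(s_1^+)^2-(s_2^+)^2|=|e_1-e_2|\,|e_3-2\bar s|\ge\tfrac12p_E-\sqrt{2p_Ap_E}.
$$

By Cauchy–Schwarz this inequality survives mixing. Setting $(p_A,p_T,p_E)=(r_A,3r_T,2r_E)$ gives Eq. (7). ∎

The next result uses product vectors that saturate $f\le d_2$. They absorb other coherences without consuming any of the margin $d_2-f$.

**Proposition 2 (sufficient condition).** *Put $m_1=\max(|c_1|,|g|)$, $m_0=\max(|c_0|,|h|)$ and $\ell=3|b|+|b'|$. Choose $r\ge1$ and let $d=d_2-4\ell/r^3$. Then $R$ is separable if $-d<f\le d$ and*

$$
\begin{aligned}
d_1&\ge3m_1+3m_0+2d+3|a|+4\ell r^3,\\
d_0&\ge\frac{12m_1^2}{d+f}+4m_0+3d+4|a|+4\ell r .
\end{aligned}\tag{8}
$$

*Proof.* Remove the $a$ elements by Lemma 1 with $r_i=1$. This costs $3|a|$ in $d_1$ and $4|a|$ in $d_0$.

The $b$ and $b'$ elements lie in eight cubes of configurations, each with one spin fixed. Each cube carries total modulus $\ell$. Remove them with $r_i=r$ if the fixed spin is down and $r_i=1/r$ if it is up. The costs in $(d_2,d_1,d_0)$ are at most $4\ell(r^{-3},r^3,r)$.

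For $y>0$ and signs $\xi,\xi'$, define a two-spin operator $X_{ij}(y)$. Its diagonal on $(\emptyset,i,j,ij)$ is $(1/y,1,1,y)$, and its off-diagonal elements are $\langle i|X|j\rangle=\xi$ and $\langle ij|X|\emptyset\rangle=\xi'\Lambda_{ij}^*$. It is separable, being proportional to the average of the two product projectors with $t_j=\xi t_i$ and $t_i^2=y\xi\xi'\Lambda_{ij}^*$.

Now form $F=\frac16\sum_{i<j}X_{ij}(y)\otimes X_{kl}(1/y)$ and set $s=(y+1/y)/2$. The parameters of $F$ are

$$
d_2=f=1,\quad d_1=s,\quad d_0=\frac{2s^2+1}3,\quad(c_1,c_0)=\frac\xi3(s,1),\quad(g,h)=\frac{\xi'}3(s,1).
$$

Its other four-spin-flip elements cancel, because $\sum\Lambda_{ij}=\sum\Lambda_{ij}^2=0$. By mixing signs, $\xi$ and $\xi'$ may take any values in $[-1,1]$.

The operator $F'=\mathbb 1-\sum_{|I|=2}|I\rangle\langle I^c|$ is also separable. It is the average of the product projectors with $t_i=\pm e^{i\phi}$, over $\phi$ and over signs whose product is $-1$.

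Subtract $\frac{d+f}2F+\frac{d-f}2F'$, with $s=\max[1,6m_1/(d+f)]$ and with $\xi,\xi'$ chosen to cancel $c_1$ and $g$. This also cancels $f$ and what remains of $d_2$. It costs at most $d+3m_1$ in $d_1$ and $d+12m_1^2/(d+f)$ in $d_0$.

The remaining $c_0$ and $h$ have modulus at most $m'=m_0+d/3$. Cancel them with the twelve operators $X_{ij}(1)\otimes|{\uparrow\downarrow}\rangle\langle{\uparrow\downarrow}|_{kl}$, again mixing signs. This costs $3m'$ in $d_1$ and $4m'$ in $d_0$. By Eq. (8), a nonnegative diagonal is left. ∎

## IV. Results

Throughout, $q=e^{-2\beta K}$ and $x=e^{2\beta u}$. In the proofs we set $K=1$.

### A. All-in–all-out ($\mathcal J_1>0$)

**Theorem 1.** *Consider one tetrahedron with $\mathcal J_1>0$.*

*(a) Let $\mathcal J_2=\mathcal J_3=0$ and $T\le\mathcal J_1/15$. The thermal state is entangled for $\mathcal J_4<-6T\ln2$. It is separable for*

$$
-6T\ln2+36\,Te^{-\mathcal J_1/3T}\le\mathcal J_4\le\mathcal J_1 .
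$$

*For $-\mathcal J_1+6T\ln2\le\mathcal J_4<-6T\ln2$ it is entangled, yet every negativity vanishes.*

*(b) Let $\mathcal J_c=\mathcal J_1e^{-\mathcal J_1/2T}$, fix $A,\eta>0$, and suppose $|\mathcal J_2|,|\mathcal J_3|,|\mathcal J_4|\le A\mathcal J_c$. For sufficiently small $T/\mathcal J_1$, the state is separable if $|\mathcal J_3|\le(1-\eta)\mathcal J_c$ and entangled if $|\mathcal J_3|\ge(1+\eta)\mathcal J_c$. In the same sense, the negativity sets in only at $|\mathcal J_3|=(2/\sqrt3)\mathcal J_c$.*

*Proof of (a).* Here $R$ is a function of the total spin $S$ and of $|M|$. In the order $(S,|M|)=(2,2),(2,1),(1,1),(2,0),(1,0),(0,0)$, its eigenvalues are

$$
R=[\,Y^4,\ Yx^{3/2},\ Yx^{-1/2},\ x^2,\ 1,\ x^{-1}\,],\qquad Y=1/q>12 .
$$

Equation (7) becomes $1\le3x+2x^{3/2}$. This fails exactly when $x<1/4$, that is, when $\mathcal J_4<-6T\ln2$.

Now let $\mathcal J_4<0$ lie in the stated separable range, so that $\frac14+3Y^{-2}\le x<1$. Average the product projector with $t=(y,y,-1/y,-1/y)$ over site permutations and rotations about $z$. With $s=(y^2+y^{-2})/2$, this gives

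$$
G=\big[\,1,\ 2(s-1),\ \tfrac23(s+1),\ \tfrac23(s-2)^2,\ \tfrac23(s^2-1),\ \tfrac23(s+1)^2\,\big].
$$

Choose $s+1=9/[2(1-x)(2+x)]$, and put $R'=xR-\frac16(1-x)^2(2+x)\,G$.

The three $M=0$ eigenvalues of $R'$ all equal $d_0'=(4x-1)/[4(2+x)]\ge Y^{-2}$. Also $d_2'\ge\frac34xY^4$. The $|M|=1$ eigenvalues are

$$
\lambda=Yx^{5/2}-\tfrac16(1-x)(1+2x)^2,\qquad\lambda'=Yx^{1/2}-\tfrac12(1-x),
$$

and they satisfy $0\le\lambda\le\lambda'\le Y\sqrt x$. The only off-diagonal parameter is $c_1'=(\lambda-\lambda')/4$, and $d_1'=\lambda+3|c_1'|$.

Lemma 1 removes $c_1'$ at cost $|c_1'|(6r,3,2/r)$ in $(d_2',d_1',d_0')$, for any $r>0$. A suitable $r$ exists because $12c_1'^2\le\frac34xY^2\le d_2'd_0'$.

For $0\le\mathcal J_4\le\mathcal J_1$ we have $x\ge1$, $u\le2$ and $xR=x^{S(S+1)/2}e^{\beta(2-u)M^2}$. Moreover,

$$
x^{S(S+1)/2}=\mathbb 1+3(x-1)P_3+(x-1)^2(x+2)P_4 .
$$

Here $P_4$ is the projector onto the symmetric subspace of four spins, and $P_3$ is the average of the corresponding projectors on the four triples. Both are mixtures of product states, by averaging over spin coherent states. Multiplication by $e^{\beta(2-u)M^2}$ is a Gaussian average of the local maps $O\mapsto e^{yM}Oe^{yM}$, so it preserves separability.

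Finally, consider the partial transposes. In total-spin bases on the two sides of a cut, they split into blocks of size at most three. The conditions for positivity are

$$
\begin{aligned}
1|3:\quad&d_2(d_0+2c_0)\ge3c_1^2,&&d_1+2c_1\ge|2c_0+f|,&&d_1-c_1\ge|c_0-f|,\\
2|2:\quad&(d_2+f)(d_0+2c_0+f)\ge8c_1^2,&&d_1+c_1\ge2|c_0|,&&d_2\ge|f| .
\end{aligned}
$$

For $x<1$ the eigenvalues of $R$ give $f\ge0$, $d_0+2c_0\ge\frac12$ and $|c_1|\le Y/(4\sqrt x)$. In the four linear conditions, each right side is at most $1/(2x)$, and each left side containing $d_1$ is at least $Y/(4\sqrt x)$. All six conditions therefore hold when $Y\sqrt x\ge2$, which is $\mathcal J_4\ge-\mathcal J_1+6T\ln2$. ∎

*Proof of (b).* The couplings $u,v,w$ are $O(Y^{-3})$, and $|\mathcal J_3|=\mathcal J_c$ means $|v|=4Y^{-3}$. Histories with two or more events contribute $O(\beta^2Y^{-2})$. So do those with one event, unless they involve $|M|=2$. Hence, up to additive errors $o(1)$,

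$$
d_2=Y^4,\qquad d_1=Y,\qquad d_0=1,\qquad g=-vY^4/8,
$$

and the other parameters vanish. Equation (6) now gives the entanglement claim.

For the decomposition, let $r=6|g|/Y^4=O(Y^{-3})$. Average the product projectors with $t_i=t_j=-t_k=-t_l$ and $t_i^2=r\,\mathrm{sgn}(g)\Lambda_{ij}^*$ over the three pairings and the two roots. Add the average over $\phi$ of the projector with all $t_i=\sqrt{r/3}\,e^{i\phi}$. The sum $G'$ has

$$
\langle\emptyset|G'|\emptyset\rangle=2,\qquad\langle i|G'|j\rangle=\tfrac43r\,\delta_{ij},\qquad\langle ij|G'|\emptyset\rangle=\tfrac23r\,\mathrm{sgn}(g)\Lambda_{ij}^*,
$$

and its other elements are $O(r^2)$.

Subtract $Y^4G'/4$ and its time reverse from $R$. The remainder has off-diagonal elements $o(1)$ and diagonal $(Y^4/2,\ Y-2|g|,\ 1)+o(1)$. By Lemma 1 it is separable when $2|g|\le(1-\eta)Y$.

For the negativity, rescale a partial transpose to have unit diagonal. The only off-diagonal elements that survive as $Y\to\infty$ come from $g$ on bonds that cross the cut. They join $|i\rangle$ to $|j\rangle$ with modulus $|g|/Y$, and likewise for the time-reversed states. The part of $(\Lambda_{ij})$ that crosses any cut has norm $\sqrt3$. The threshold is therefore $\sqrt3|g|=Y$. ∎

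### B. Spin ice ($\mathcal J_1<0$)

**Theorem 2.** *Consider one tetrahedron with $\mathcal J_1<0$.*

*(a) Let $\mathcal J_2=0$, $|\mathcal J_3|,|\mathcal J_4|\le|\mathcal J_1|/4$ and $T\le|\mathcal J_1|/10$. The thermal state is separable if and only if $f\le d_2$. With $\Omega=\sqrt{(4K-u)^2+6v^2}$, this condition is*

$$
e^{4\beta u}-3\le4e^{-\beta(4K+u)}\Big[\cosh\beta\Omega-\frac{2(4K-u)}{\Omega}\sinh\beta\Omega\Big].\tag{9}
$$

*(b) Fix $A>0$, and suppose $\beta|u|\le Aq^2$, $\sqrt{\beta/K}\,|v|\le Aq^2$ and $\sqrt{\beta/K}\,|w|\le Aq$. For sufficiently small $T/|\mathcal J_1|$,*

$$
\sqrt6\,(f-d_2)\le ZC(\rho)\le3\sqrt7\,\max\big[0,\ f-(1-q^{1/4})d_2\big].\tag{10}
$$

*Uniformly in this range, $Z\to6$, $d_2/q^4\to1$ and*

$$
\frac f{d_2}=e^{2|\mathcal J_1|/3T}\left[\frac{(\mathcal J_4-8\mathcal J_2^2/|\mathcal J_1|)^2}{18T^2}+\frac{\mathcal J_3^2}{3|\mathcal J_1|T}\right]+o(1).\tag{11}
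$$

Part (b) places the four-coupling boundary in the exponentially thin shell $1-q^{1/4}\le f/d_2\le1$. Away from that shell, it fixes the concurrence within a constant factor.

*Proof of (a).* Necessity is Eq. (5), and Eq. (9) follows by exponentiating Eq. (4). For sufficiency we show that $f\le d_2$ implies the hypotheses of Proposition 2, with $a=\ell=0$.

We have $\beta\ge5/6$, $|u|\le1/2$ and $|v|\le1$. Hence $q<0.19$, $q^2<0.036$ and $\beta q^2<0.03$. Define

$$
p=\tfrac12\Big(1-\frac{4-u}\Omega\Big)<0.1,\qquad B=2\beta\Omega>5.8 .
$$

The two coupled $E$ levels have Boltzmann factors $\lambda=e^{Bp}/x$ and $\lambda'=q^4e^{-Bp}$. Then $r_A=x^2$, $r_T=1$, and

$$
r_E=(1-p)\lambda+p\lambda',\qquad d_2=p\lambda+(1-p)\lambda',\qquad6g^2=p(1-p)(\lambda-\lambda')^2,
$$

$$
c_1=\frac{q\,(x^2-\cosh2\beta v)}{4\sqrt x},\qquad h=-\frac{q\sinh2\beta v}{2\sqrt x}.
$$

Jensen's inequality gives $d_0\ge1$, $d_1\ge q$, $d_2\ge q^4$ and $r_E\ge1/x$.

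The condition $f\le d_2$ implies

$$
(x-1)^2(x+2)+2\Phi\le6xq^4,\qquad\Phi=(1-4p)e^{Bp}-1 .\tag{12}
$$

Since $\ln(1-4p)\ge-5.2p$, we have $\Phi\ge0.6p\ge0$. Equation (12) then gives $|x-1|\le\sqrt6q^2<0.09$. Reinserting this gives $|x-1|\le1.5q^2<0.054$ and $\Phi\le3.17q^4$.

It follows that $p<0.007$, so $\ln(1-4p)\ge-4.1p$ and $\Phi\ge(B-4.1)p$. The identity $B(1-2p)=8\beta-\ln x$ gives $6.6\le B\le8.2\beta$. Using $6\beta^2v^2=B^2p(1-p)$, we obtain

$$
Bp\le8.4q^4,\qquad p\le1.3q^4,\qquad\lambda\le1.07,\qquad\beta^2v^2\le0.35q^2 .
$$

Substitution in the matrix elements yields

$$
|c_1|\le q^3,\quad|g|\le0.5q^2,\quad|c_0|\le0.81q^2,\quad|h|\le0.12q,\quad d_2\le2.4q^4 .
$$

Thus $3m_1+3m_0+2d_2<0.8q<d_1$, which is the first line of Eq. (8).

For the second line, note that

$$
6xf=(x-1)^2(x+2)+2(xr_E-1)\ge2[(1-p)(1+Bp)-1]\ge11p .
$$

In particular $f\ge0$. Since $d_2+f\ge\max(2f,q^4)$,

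$$
\frac{12g^2}{d_2+f}\le\frac{6x\lambda^2}{11}<0.66,\qquad\frac{12c_1^2}{d_2+f}\le12q^2<0.44 .
$$

Together with $4m_0+3d_2<0.14$ and $d_0\ge1$, this proves the second line. ∎

*Proof of (b).* All Ising energies are nonnegative, and each flipped spin brings a factor $O(q)$ in amplitude. Histories with at least $k$ spin flips therefore contribute $O((\beta q)^k)$. This gives $d_0\to1$, $d_1/q\to1$, $m_0=O(\beta^2q^2)$ and $\ell=O(\beta^3q^3)$.

For the other elements we keep the leading histories. An interval spent at energy $E>0$ contributes at most $1/E$. Only $v$ acts on $|\emptyset\rangle$, because $\sum_j\Lambda_{ij}=0$. Hence

$$
|a|\le\tfrac12|w|+O(\beta^2q^2),\qquad m_1\le\tfrac18|v|+\tfrac14w^2+O(\beta^3q^3),
$$

$$
|d_2-q^4|\le\tfrac3{32}v^2+O(\beta^5q^5).
$$

In particular, $a=o(q)$, $m_1=o(q^2)$ and $d_2/q^4\to1$.

The leading histories for $f$ flip each spin once. Each return to the ice manifold gains a factor $\beta$ from the time integration. Only three kinds of return contribute at order $q^4$: one $u$ event, two $w$ events, or two $v$ events. All others are smaller by at least $\beta^{-1/2}$.

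The first two kinds join adjacent ice configurations. The two $w$ paths pass through energy 2, with phases summing to $\omega+\omega^2=-1$. The combined amplitude is therefore $-(u-w^2/2)$. There are four intermediate ice configurations between $|ij\rangle$ and $|kl\rangle$. The two $v$ paths pass through $\emptyset$ and $1234$, at energy 8. Therefore

$$
f=2\beta^2(u-w^2/2)^2+\beta v^2/4+o(q^4),
$$

which is Eq. (11).

Take $r=q^{-1/2}$ in Proposition 2. For large $\beta$ we have $d\ge(1-q^{1/4})d_2$ and $d+f\ge q^4/2$, and Eq. (8) holds with room to spare. So $R$ is separable when $\delta=f-(1-q^{1/4})d_2$ is not positive.

If $\delta>0$, first subtract $\delta\sum(|ij\rangle+|kl\rangle)(\langle ij|+\langle kl|)$, summed over the three pairings. The remainder is separable by the same argument. The subtracted operator has trace $6\delta$ and consists of states of concurrence $\sqrt7/2$. With Eq. (5), this proves Eq. (10). ∎

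### C. Coupled tetrahedra

We now take a periodic pyrochlore sample of any size. We assume that, as in the infinite lattice, it contains no ring of fewer than six tetrahedra.

**Theorem 3.** *Let $\Delta=10$ if $\mathcal J_1<0$, and $\Delta=12$ if $\mathcal J_1>0$.*

*(a) The thermal state is separable whenever*

$$
\min(\beta,1/K)\,\max\big(|u|e^{\Delta\beta K},\ |v|e^{\Delta\beta K},\ 2|w|e^{6\beta K}\big)\le\frac1{5000}.\tag{13}
$$

*(b) Fix $A,\eta>0$, and suppose $|u|,|v|,|w|\le AKe^{-\Delta\beta K}$. For $\beta K$ above a value that depends only on $A$ and $\eta$, the state has nonzero negativity if*

$$
\frac{u^2}{72}+\frac{v^2}{600}\ge(1+\eta)K^2e^{-20\beta K}\quad(\mathcal J_1<0),\qquad\frac{|v|}{20}\ge(1+\eta)Ke^{-12\beta K}\quad(\mathcal J_1>0).
$$

Part (a) follows the scheme of Kiani [5], who shifts each connected cluster by a multiple of the identity and then proves that a polymer partition function is positive. We shift by configuration-dependent Boltzmann weights instead, which treats the Ising term exactly. The following lemma supplies the optimal exponent.

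**Lemma 2.** *Let $\mu(\tau)=\min(\tau,\beta-\tau)$. Set $\Delta_\alpha=6$ for a single-spin event $\alpha$, and $\Delta_\alpha=\Delta$ for a bond event. Then, for every history from $\mathbf x$ to $\mathbf y$ and every $\mathbf z\in[\mathbf x,\mathbf y]$,*

$$
\int_0^\beta\Big[\frac{E(\mathbf z)+E(\bar{\mathbf z})}2-E(\tau)\Big]d\tau\le\sum_\alpha\big[\Delta_\alpha\beta-2\mu(\tau_\alpha)\big].
$$

*Proof.* Fix a tetrahedron. Suppose that $n_1$ events flip exactly one of its spins and $n_2$ events flip two. We claim that its contribution to the left side is at most

$$
[3n_1+(\Delta-6)n_2]\beta-{\sum}'\mu(\tau_\alpha),
$$

where the primed sum runs over the $n_1$ events. Every event is of the first kind for exactly two tetrahedra. Every bond event is also of the second kind for exactly one. Summing the claim thus proves the lemma.

The energy of a tetrahedron lies in $\pm\{-2,0,6\}$, so the integrand is at most 8. Bonds with exactly one end in $\mathcal D$ drop out of the average over $\mathbf z$ and $\bar{\mathbf z}$. Put $\nu=n_1+2n_2$, and note that $\mu\le\beta/2$. The case $\nu=0$ is trivial, and the others are as follows.

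- If $\nu\ge4$, then $3n_1+(\Delta-6)n_2\ge8+n_1$, which suffices.
- If $\nu=3$, the average is the energy of a triangle. The integrand is at most $3+2$ for spin ice and $1+6$ otherwise. The bracket in the claim is at least 7 and 9, respectively. The margin $2\beta$ covers the primed sum.
- If $n_1=0$ and $n_2=1$, the average contains two bonds. For spin ice the integrand is at most $2+2$. Otherwise the static bond cancels, leaving at most $1+5$.
- If $\nu=1$, three bonds change sign at time $\tau$. Each contributes at most $|\beta-2\tau|=\beta-2\mu(\tau)$.
- If $n_2=0$ and two different spins flip once each, four bonds change sign once. The bond joining the two spins contributes at most $2\beta$. The total is at most $6\beta-4\mu(\tau_1)-4\mu(\tau_2)$.
- If $n_2=0$ and one spin flips twice, the integrand vanishes outside $(\tau_1,\tau_2)$ and is at most 6 inside. The total is at most $6[\beta-\mu(\tau_1)-\mu(\tau_2)]$. ∎

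*Proof of Theorem 3(a).* Split the set of sites flipped during a history into connected components, called *polymers*. Call two polymers compatible if they are disjoint and not adjacent.

Once the unflipped spins are fixed, the amplitudes and time integrals in Eq. (3) factor over polymers. A polymer $\gamma$ contributes a Hermitian operator $B_\gamma$ on its own spins. This operator is the sum over histories that flip exactly the sites of $\gamma$, computed with the energy $E_\gamma$ of the bonds that meet $\gamma$. It depends on the frozen neighbours of $\gamma$. The bonds that meet no polymer contribute their Boltzmann factors.

Apply Lemma 1 to the Hermitian part of each off-diagonal history in $B_\gamma$. Choose $r_i=e^{-\beta h_i}$, where $h_i\sigma_i$ is the energy of the bonds from $i\in\mathcal D$ to sites outside $\mathcal D$. Then

$$
\prod_{i\in\mathcal D}r_i^{z_i}=e^{-\beta E_\gamma(\mathbf z)}\,e^{\beta[E_\gamma(\mathbf z)+E_\gamma(\bar{\mathbf z})]/2}.
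$$

Collecting these costs and the diagonal histories gives

$$
B_\gamma=B_\gamma^{\rm sep}+\zeta_\gamma e^{-\beta E_\gamma},\tag{14}
$$

where $B_\gamma^{\rm sep}$ is separable and $\zeta_\gamma$ is a real function of the configuration.

Let $\lambda$ be the left side of Eq. (13). For a given sequence of events, at most $2^{|\gamma|}$ initial configurations contribute to a given diagonal element. Lemma 2 and $\int_0^\beta e^{-2\mu}d\tau\le\min(\beta,1)$ then give

$$
|\zeta_\gamma|\le2^{|\gamma|}\sum_{\mathcal E}(e^\lambda-1)^{|\mathcal E|}.\tag{15}
$$

Here $\mathcal E$ runs over sets of distinct events whose sites have union $\gamma$.

Seven events flip a given site, and each event meets or adjoins at most 70 others. By the spanning-tree bound, the sum of $\theta^{|\mathcal E|}$ over connected sets containing a given event is at most $y$ whenever $\theta(1+y)^{70}\le y$. Take $\theta=26(e^\lambda-1)<1/(70e)$ and $y=1/70$. Since $|\gamma|\le2|\mathcal E|$ and $[2(8/7)^7]^2<26$,

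$$
\sum_{\gamma\ni i}|\zeta_\gamma|\,(8/7)^{7|\gamma|}\le\tfrac1{10}.\tag{16}
$$

Now insert Eq. (14) and expand the product over polymers. Collect the terms that have the same family $\Gamma$ of factors $B_\gamma^{\rm sep}$ and the same configuration outside $\Gamma$. Each group is a separable operator times a Boltzmann factor times

$$
\Xi(U)=\sum_{\text{compatible families in }U}\ \prod_\gamma\zeta_\gamma ,
$$

where $U$ is the set of sites neither in nor adjacent to $\Gamma$.

It remains to show that $\Xi>0$. We use the standard deletion argument [18]. Let $\hat\gamma$ be $\gamma$ together with its neighbours, so that $|\hat\gamma|\le7|\gamma|$. Then

$$
\Xi(U)=\Xi(U\setminus i)+\sum_{i\in\gamma\subset U}\zeta_\gamma\,\Xi(U\setminus\hat\gamma).
$$

Induction on $|U|$, using Eq. (16) and $\Xi(\emptyset)=1$, gives

$$
\Xi(U)\ge\tfrac78\,\Xi(U\setminus i)>0 .\tag{17}
$$

All coefficients are positive, so $R$ is separable. ∎

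*Proof of Theorem 3(b).* First let $\mathcal J_1<0$. Choose a tetrahedron $\mathsf t_0$ with sites $1,\dots,4$, and let $\mathsf t_i$ be the other tetrahedron containing site $i$.

Start from the ice state with sublattices 1 and 2 up and sublattices 3 and 4 down. In each of $\mathsf t_1,\dots,\mathsf t_4$, reverse the other spin that is parallel to spin $i$. The resulting configuration $\mathbf x$ has eight three-in–one-out or one-in–three-out tetrahedra, and all others obey the ice rule. It therefore lies 16 above the ground energy.

Change the spins on $\mathsf t_0$ from $(++--)$ to $(--++)$, $(++++)$ and $(----)$ to obtain $\mathbf y$, $\mathbf z$ and $\bar{\mathbf z}$. Measured from $E(\mathbf x)=0$, their energies are 24, 20 and 20. The other four ice arrangements on $\mathsf t_0$ have energy 12.

Consider a history contributing to $R_{\mathbf{yx}}$, $R_{\mathbf{zz}}$ or $R_{\bar{\mathbf z}\bar{\mathbf z}}$. Its *core* consists of the polymers that meet or adjoin $\mathsf t_0$. The other polymers return to their initial configuration. They sum to a factor $\Xi(U)$, where $U$ excludes $\mathsf t_0$, the core and their neighbours. Their activities are $\zeta_\gamma=e^{\beta E_\gamma(\mathbf x)}\langle\mathbf x|B_\gamma|\mathbf x\rangle$, and these are the same for all three matrix elements.

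The outer polymers touch only tetrahedra lying at most 2 above their minimum, and each event touches at most three. So Eq. (15) holds with $\lambda=2A\beta e^{-4\beta}$, and Eq. (17) holds for large $\beta$. Let $\Xi_0>0$ be the factor for a core contained in $\mathsf t_0$. For a core of $n$ events, the factor is at most $(8/7)^{10n}\Xi_0$.

The tree bound shows that there are at most $n!\,C_0^n$ ordered lists of $n$ events that form a core, for an absolute constant $C_0$. Measure all matrix elements in units of $e^{-20\beta}\Xi_0$. Cores with $n$ events that never go below energy $-E_*$ then contribute at most

$$
(C_1\beta e^{-10\beta})^n\,e^{(20+E_*)\beta},
$$

where $C_1$ depends only on $A$.

For $n\ge4$ we take $E_*=16$. For $n=3$ we may take $E_*=6$, because one event changes the energy by at most 20 and lowers that of $\mathbf x$ by at most 6. Together these terms are $O(\beta^4e^{-4\beta})$, uniformly in the sample size. No core with $n=1$ contributes.

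For $R_{\mathbf{yx}}$, two events must flip complementary bonds of $\mathsf t_0$. An intermediate energy $E$ gives the time integral $1/(24E)+o(1)$. There are four $u$ paths and two $v$ paths, and each has positive weight. Hence

$$
R_{\mathbf{yx}}=e^{20\beta}\Big(\frac{4u^2}{12\cdot24}+\frac{2v^2}{20\cdot24}\Big)+o(1).
$$

For $R_{\mathbf{zz}}$, the second event undoes the first. An event lowers the energy by 20 only if it touches three fully aligned tetrahedra. Otherwise it lowers the energy by at most 18 and contributes $o(1)$. In $\mathbf z$ the aligned tetrahedra are $\mathsf t_0$, $\mathsf t_3$ and $\mathsf t_4$, so only the bond $34$ counts. Thus

$$
R_{\mathbf{zz}}=1+e^{20\beta}\frac{v^2}{400}+o(1),
$$

and the same holds for $\bar{\mathbf z}$. Since $\frac1{240}-\frac1{400}=\frac1{600}$, Eq. (2) fails under the stated condition.

For $\mathcal J_1>0$, let $\mathbf x$ be the ground state with all spins up. Reverse spins 1 and 2 to obtain $\mathbf y$, and reverse only one of them to obtain $\mathbf z$ or $\bar{\mathbf z}$. The energies are 20, 12 and 12.

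No history goes below $E(\mathbf x)=0$, so the same factorization applies with $\lambda=2A\beta e^{-12\beta}$. In units of $e^{-12\beta}\Xi_0$, cores with $n\ge2$ contribute $O(\beta^2e^{-12\beta})$. Hence $|R_{\mathbf{yx}}|=|v|e^{12\beta}/20+o(1)$, while both diagonal elements are $1+o(1)$. Again Eq. (2) fails. ∎

### D. Temperature dependence and comparison

*Threshold temperatures.* Fix a direction $(j_2,j_3,j_4)$ as in Sec. I. The left side of Eq. (13) increases with $\beta$. Theorem 3(a) therefore gives separability for all $\beta$ with $\Delta\beta K\le\ln(1/\epsilon)-O(1)$. Theorem 3(b) gives entanglement at a $\beta$ with $\Delta\beta K=\ln(1/\epsilon)+O(1)$. On the lattice, then,

$$
\frac{\Delta K}{T_*}=\ln\frac1\epsilon+O(1),
$$

with an error bound independent of the sample size.

On one tetrahedron, Lemma 1 gives separability for bounded $\beta K$ and small $\epsilon$. For large $\beta K$, Theorems 1(b) and 2(b) apply up to and just past the first crossing. They give $6K/T_*\sim\ln(1/\epsilon)$ and $4K/T_*\sim\ln(1/\epsilon)$, respectively. This proves the table in Sec. I.

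A single tetrahedron thus underestimates the lattice threshold by asymptotic factors of 2 and 5/2. For spin ice, the lattice entanglement is detected where four defects surround one tetrahedron. An isolated cluster has no such configuration.

*Comparison with the linear optimization.* Reference [8] reports a lobe of vanishing $C_s$ at $\mathcal J_1=1$ and $T=0.01$ that extends to both signs of $\mathcal J_4$. Along the $\mathcal J_4$ axis, Theorem 1(a) proves separability for $0\le\mathcal J_4\le1$. It also shows that the state is entangled for every $\mathcal J_4<-0.042$. This entanglement is detected in the ice sector, whose thermal weight is exponentially small there, so finite numerical precision can hide it. The negativity misses it entirely for $-0.958\le\mathcal J_4<-0.042$.

Near the spin-ice point, no fixed finite list of symmetric separable densities can reach the boundary as $T\to0$. Positivity gives $g^2\le d_2d_0$ for each member of the list, so all their mixtures obey $|g|\le C_2d_2$ for some constant $C_2$. On the $\mathcal J_3$ axis, $|g|\simeq|v|/8K$ and $d_2\simeq q^4$. A fixed list therefore covers only $|v|=O(Kq^4)$. The true separable interval, $|v|\lesssim2\sqrt{KT}\,q^2$, is exponentially wider.

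## V. Conclusions

We have located the boundary of full separability for the pyrochlore exchange model near both of its classical limits. On one tetrahedron near the spin-ice point, the single inequality $f\le d_2$ controls the boundary and the onset of concurrence. It is exact for $\mathcal J_2=0$ over an explicit range of couplings and temperatures. Near the all-in–all-out limit, the boundary is set by conditions that partial transposition cannot detect.

On the lattice, separability persists to temperatures parametrically below the Ising exchange, beyond the reach of the general high-temperature theorems [1,4,5]. The leading coefficient of the threshold temperature is determined exactly.

Several questions remain open. We have not found the boundary throughout the strongly coupled part of the four-parameter space. The temperatures below which the asymptotic statements apply are not explicit, and the constant in Eq. (13) is not optimized. On the lattice we have not proved sharpness for the directions excluded from the table, nor that entanglement persists at every temperature below $T_*$.
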